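# The classification problem for E₀-semigroups is not Borel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson called the classification of E₀-semigroups up to cocycle conjugacy the fundamental problem of the theory, and solved it for type I. We prove that in every other type it has no solution in the standard senses of descriptive set theory. In type III, and in type IIₙ for each 0 ≤ n ≤ ∞, cocycle conjugacy is not Borel and is strictly more complicated than isomorphism of countable structures. The same holds for conjugacy. The proof uses a non-Gaussian version of Tsirelson's slightly coloured noises, whose product systems we classify completely.

## 1. Introduction

An E₀-semigroup is a pointwise weakly continuous semigroup $(\alpha_t)_{t\ge0}$ of normal unital \*-endomorphisms of $\mathcal B(\ell^2)$. Two E₀-semigroups are cocycle conjugate exactly when their product systems are isomorphic [A1]. A product system has type III if it has no units. Otherwise its units generate a Fock system
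$$\Phi^n_t=\Gamma\big(L^2((0,t];\mathbb C^n)\big),\qquad 0\le n\le\infty .$$
The type is Iₙ if this is the whole system, and IIₙ if it is not.

Arveson [A2, §1.4] states: "The fundamental problem in the theory of E₀-semigroups is to find an effective classification up to cocycle conjugacy". In an earlier formulation, quoted in [T3, §2], he asked for "a complete set of computable invariants".

### Previous results

- Arveson classified type I by the index $n$ [A1].
- Powers found the first examples of types III and II [P1, P2].
- Tsirelson constructed a continuum of nonisomorphic systems of type II₀ from random sets [T2], and of type III from slightly coloured noises [T1].
- Bhat–Srinivasan [BS] and Izumi–Srinivasan [IS] developed the latter construction. The paper [IS] gives uncountably many type III systems that Tsirelson's invariant does not separate.
- Liebscher [L] developed the random set invariant, and reduced the classification of type III to that of type II₀.
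- Floricel [F] recently constructed type III systems from random sets.

These results suggest that classification is hopeless, as [IS] remarks. But having a continuum of classes does not rule out classification, even by a single real number. To my knowledge it was open whether cocycle conjugacy of E₀-semigroups is Borel, and no non-classifiability theorem had been proved for it. Such theorems are known in other settings, for example for ergodic transformations [FRW] and automorphisms of $\mathcal O_2$ [GL].

### New results

Let $\mathfrak E$ be the set of E₀-semigroups on $\mathcal B(\ell^2)$, with the σ-field generated by the maps $\alpha\mapsto\langle\xi,\alpha_t(a)\eta\rangle$. It is a standard Borel space (§6). Write $\sim$ for mutual absolute continuity of measures.

**Theorem A.** *Fix any one of the types* II₀, II₁, …, II∞, III. *There is a Borel map $(G,\lambda)\mapsto\alpha^{G,\lambda}\in\mathfrak E$, defined for graphs $G$ on $\{1,2,\dots\}$ and probability measures $\lambda$ on $[2,3]$, whose values have that type, and for which the following are equivalent:*

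1. *$\alpha^{G,\lambda}$ and $\alpha^{G',\lambda'}$ are conjugate;*
2. *they are cocycle conjugate;*
3. *$G\cong G'$ and $\lambda\sim\lambda'$.*

**Corollary.** *Conjugacy and cocycle conjugacy are complete analytic subsets of $\mathfrak E\times\mathfrak E$. On the semigroups of any one type* IIₙ *or* III*, each of the two relations has the following properties.*

1. *It is not the restriction of a Borel relation.*
2. *Isomorphism of countable structures, in any countable language, is Borel reducible to it.*
3. *No Borel assignment of countable structures, taken up to isomorphism, is a complete invariant for it.*

Theorem A follows from an exact classification of a new family of product systems. Let $K$ be a real Hilbert space with orthonormal basis $e_0,e_1,\dots$. Let $\mathcal M$ be the set of Borel measures $\mu$ on $K\setminus\{0\}$ with $\int|x|\,d\mu<\infty$. For σ-finite measures write
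$$\mu\approx\nu\quad\text{if}\quad \mu\sim\nu\ \text{ and }\ \int\big(1-\sqrt{d\mu/d\nu}\big)^2d\nu<\infty .$$
For $\mu,\nu\in\mathcal M$ write $\mu\simeq\nu$ if $O_*\mu\approx\nu$ for some orthogonal transformation $O$ of $K$.

**Theorem B.** *There are product systems $E^\mu$ and $E^{\mu,n}$, for $\mu\in\mathcal M$ and $0\le n\le\infty$, such that*
$$E^\mu\cong E^\nu\iff\mu\simeq\nu\iff E^{\mu,n}\cong E^{\nu,n}.$$
*The system $E^\mu$ has type* III *whenever $\mu$ is infinite. The system $E^{\mu,n}$ has type* IIₙ.

We do not determine the exact Borel degree of cocycle conjugacy.

### The idea

The key idea of [T1] is that a noise gives a product system as soon as its law on an interval is *equivalent* to the product of its laws on the pieces. Independence is not needed. The dependence can then be finite across every cut and still infinite in total.

We colour a white noise in this way using a Poisson process with marks in $K$. Each Poisson point adds a singular drift in the direction of its mark. The points can be recovered from a fine union of alternate intervals, and equally well from its complement. Tsirelson used such double recovery, for one random variable, to exclude units [T1, §10]. Here it characterizes the algebra of the Poisson process intrinsically. The white noise then forces every isomorphism to move the marks by a linear isometry.

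We use the following classical theorem of Skorokhod; see [Ta].

**(P)** *Poisson processes with σ-finite atomless intensities $m,m'$ have equivalent laws if and only if $m\approx m'$.*

## 2. The construction

Unless stated otherwise, intervals are bounded and of the form $(a,b]$. Partitions are finite partitions into intervals. Inner products are linear in the second variable.

Let $\Gamma_I$ be the symmetric Fock space over $L^2(I;K_{\mathbb C})$, with exponential vectors $\operatorname{Exp}f$ and vacuum $\operatorname{Exp}0$. The Weyl operators
$$W(f)\operatorname{Exp}g=e^{-\|f\|^2/2-\langle f,g\rangle}\operatorname{Exp}(f+g)$$
act irreducibly. With $\Gamma(R)$ the second quantization of a unitary $R$, they satisfy
$$W(f)W(g)=e^{-i\operatorname{Im}\langle f,g\rangle}W(f+g),\qquad \Gamma(R)W(f)\Gamma(R)^*=W(Rf).\tag{1}$$

Let $\Omega_I$ be the standard Borel space of countable sets $\omega\subset I\times(K\setminus\{0\})$ whose points $(\tau,x)$ have distinct times $\tau$ and satisfy $\sum|x|<\infty$. Put $\omega(t)=x$ if $(t,x)\in\omega$, and $\omega(t)=0$ if there is no such point. For $\mu\in\mathcal M$, the Poisson law $P_I^\mu$ with intensity $dt\otimes\mu$ is carried by $\Omega_I$. Define
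$$H_I^\mu=L^2(\Omega_I,P_I^\mu;\Gamma_I),\qquad \mathcal D_I^\mu=L^\infty(\Omega_I,P_I^\mu)\otimes1 .$$
We omit the superscript when $\mu$ is fixed.

Let $h(v)=\frac14v^{-3/4}$ for $v>0$, and $h(v)=0$ for $v\le0$. The *drift*
$$d_I(\omega)(t)=\sum_{(\tau,x)\in\omega}h(t-\tau)\,x\qquad(t\in I)$$
converges absolutely in $L^1(I;K)$. Functions on an interval are extended by zero. For a partition $\pi$ of $I$ put
$$c_\pi(\omega)=d_I(\omega)-\sum_{J\in\pi}d_J(\omega|_J).$$

**Lemma 1.** *Almost surely $c_\pi(\omega)\in L^2(I;K)$.*

*Proof.* A point $(\tau,x)$ with $\tau\in J=(a,b]\in\pi$ contributes $h(\cdot-\tau)x\,1_{I\cap(b,\infty)}$ to $c_\pi$. This has $L^2$ norm at most $|x|(b-\tau)^{-1/4}$. The sum of these norms has expectation at most
$$\int|x|\,d\mu\cdot\sum_{J\in\pi}\tfrac43|J|^{3/4}<\infty.\qquad∎$$

There is a natural identification $\bigotimes_{J\in\pi}H_J=H_I$. Let $V_\pi$ be this identification followed by the field of unitaries $W(-c_\pi(\omega))$.

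If $\pi'$ refines $\pi$, then $c_{\pi'}=c_\pi+\sum_{J\in\pi}c_{\pi'|J}$. All these functions are real, so (1) gives
$$V_{\pi'}=V_\pi\bigotimes_{J\in\pi}V_{\pi'|J}.\tag{2}$$
The construction commutes with the time translations $\theta_s$. Hence
$$E_t^\mu=H^\mu_{(0,t]},\qquad \xi\eta=V_{\{(0,s],(s,s+t]\}}(\xi\otimes\theta_s\eta)\quad(\xi\in E^\mu_s,\ \eta\in E^\mu_t)$$
defines a product system. Measurability is checked in §6.

### Local algebras

Let $F$ be a finite union of subintervals of $I$. Choose $\pi$ such that $F$ is a union of cells, and set
$$\mathcal A(F)=V_\pi\Big(\mathcal B\big(\textstyle\bigotimes_{J\subset F}H_J\big)\otimes1\Big)V_\pi^*\subset\mathcal B(H_I).$$
By (2) this does not depend on $\pi$. Unions, intersections and complements of sets correspond to joins, intersections and commutants of algebras.

For bounded $f:I\to K_{\mathbb C}$ put
$$\mathbf W_I(f)=e^{2i\operatorname{Im}\langle d_I(\omega),f\rangle}W(f),$$
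using the pairing of $L^1$ with $L^\infty$. Since $W(-c)W(f)W(c)=e^{2i\operatorname{Im}\langle c,f\rangle}W(f)$, we have
$$V_\pi\Big(\bigotimes_{J\in\pi}\mathbf W_J(f1_J)\Big)V_\pi^*=\mathbf W_I(f).$$
In particular,
$$\mathbf W_I(f)\in\mathcal A(F)\quad\text{if $f$ vanishes off $F$.}\tag{3}$$

For $K$-valued $f$, define $B(f)$ by $e^{isB(f)}=W(isf/2)$. The Wiener–Itô–Segal isomorphism identifies $\Gamma_I$ with $L^2(\gamma)$ for a probability measure $\gamma$. It turns $B$ into a white noise: $B(f)$ is multiplication by a centred Gaussian variable of variance $\|f\|^2/4$. For bounded $K$-valued $f$ put
$$X(f)=B(f)+\langle d_I(\omega),f\rangle .$$
Then $e^{isX(f)}=\mathbf W_I(isf/2)$. So bounded Borel functions of variables $X(f)$ with $f$ supported in $F$ belong to $\mathcal A(F)$.

The pair $(\omega,X)$ is our slightly coloured noise. By Lemma 1 and the Cameron–Martin theorem, its law on $I$ is equivalent to the product of its laws on the cells of $\pi$. The operator $V_\pi$ is the resulting identification of square roots of measures, as in [T1].

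## 3. The Poisson process is intrinsic

Put $\varphi(v)=(v+1)_+^{1/4}-v_+^{1/4}$. This function is continuous, takes values in $[0,1]$, equals $1$ at $0$, and tends to $0$ at $\pm\infty$. For $(t,t+\varepsilon]\subset I$,
$$\varepsilon^{-1/4}\int_t^{t+\varepsilon}d_I(\omega)(s)\,ds=\sum_{(\tau,x)\in\omega}\varphi\Big(\frac{t-\tau}\varepsilon\Big)x .\tag{4}$$

**Proposition 2.** *Let $F_m$ be finite unions of subintervals of $I$ such that $1_{F_m}\to\frac12$ weak\* in $L^\infty(I)$. Then $\mathcal D_I$ is exactly the set $\mathcal L$ of strong\* limits of bounded sequences $a_m\in\mathcal A(F_m)$.*

*Proof.* The set $\mathcal L$ is a unital \*-algebra. Metrize the strong topology on the self-adjoint unit ball of $\mathcal B(H_I)$. A self-adjoint contraction lies in $\mathcal L$ exactly when its distance to the self-adjoint unit ball of $\mathcal A(F_m)$ tends to zero. To see this, take real parts of the $a_m$ and truncate them by continuous functional calculus. This condition is strongly closed. By Kaplansky's density theorem, $\mathcal L$ is a von Neumann algebra.

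*Step 1: $\mathcal D_I\subset\mathcal L$.* Fix a unit vector $e\in K$ and a nondegenerate compact interval $C$ in the interior of $I$. Let $C_\varepsilon=C\cap\varepsilon^2\mathbb Z$, and set
$$S(\omega)=\sup_{t\in C}\langle\omega(t),e\rangle_+,\qquad S_\varepsilon(\omega)=\max_{t\in C_\varepsilon}\Big(\sum_{(\tau,x)\in\omega}\varphi\Big(\frac{t-\tau}\varepsilon\Big)\langle x,e\rangle\Big)_+ .$$

We claim that $S_\varepsilon\to S$ pointwise as $\varepsilon\to0$. Suppose first that $\omega$ is finite. Uniformly in $t\in C$, the terms with $\tau\notin C$ are $o(1)$, and so are all the other terms except the one with $\tau$ nearest to $t$. Thus $\limsup S_\varepsilon\le S$. Every $\tau\in C$ is within $\varepsilon^2$ of a point of $C_\varepsilon$, so $\liminf S_\varepsilon\ge S$. For general $\omega$, deleting points changes $S$ and $S_\varepsilon$ by at most the sum of the norms of the deleted marks. The claim follows.

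For small $\varepsilon$ put
$$f_{m,t}=2\varepsilon^{-1/4}\,1_{F_m\cap(t,t+\varepsilon]}\,e,\qquad Y_{m,\varepsilon}=\max_{t\in C_\varepsilon}X(f_{m,t})_+ .$$
Then $\tanh Y_{m,\varepsilon}\in\mathcal A(F_m)$. Since $d_I(\omega)\in L^1$, formula (4) gives, for fixed $\varepsilon$ and $\omega$,
$$\max_{t\in C_\varepsilon}\langle d_I(\omega),f_{m,t}\rangle_+\longrightarrow S_\varepsilon(\omega)\qquad(m\to\infty).$$
Each $B(f_{m,t})$ has variance at most $\sqrt\varepsilon$. Hence, for all $m$ and all $\delta>0$,
$$\gamma\Big(\max_{t\in C_\varepsilon}|B(f_{m,t})|>\delta\Big)\le2(1+|I|\varepsilon^{-2})\,e^{-\delta^2/(2\sqrt\varepsilon)} .$$
Combining these facts,
$$\lim_{\varepsilon\to0}\limsup_{m\to\infty}\,(P_I\otimes\gamma)\big(|Y_{m,\varepsilon}-S|>3\delta\big)=0 .$$
For uniformly bounded multiplication operators, convergence in probability is strong convergence. Therefore $\tanh S\in\mathcal L$.

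Now let $C$ range over intervals with rational endpoints, and $e$ over the vectors $\pm e_k$. As $C$ shrinks to an interior point $t$, the value $S(\omega)$ tends to $\langle\omega(t),e\rangle_+$. So these countably many Borel functions separate the configurations with no point at the right endpoint of $I$. They therefore generate the σ-field modulo null sets, and $\mathcal D_I\subset\mathcal L$.

*Step 2: $\mathcal L\subset\mathcal D_I$.* Let $a=\lim a_m\in\mathcal L$. If a bounded sequence $b_m\in\mathcal A(I\setminus F_m)$ converges weakly to $b$, then $a_mb_m=b_ma_m$ gives $ab=ba$. By Step 1 applied to the sets $I\setminus F_m$, the operator $a$ commutes with $\mathcal D_I$.

For bounded $f$, let $f_m=2f1_{I\setminus F_m}$. Then $f_m\to f$ weakly in $L^2$, $\|f_m\|^2\to2\|f\|^2$, and $\langle d_I(\omega),f_m\rangle\to\langle d_I(\omega),f\rangle$. Testing on exponential vectors gives
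$$\mathbf W_I(f_m)\to e^{-\|f\|^2/2}\,\mathbf W_I(f)\quad\text{weakly}.$$
By (3), $a$ commutes with $\mathbf W_I(f)$, and hence with $1\otimes W(f)$. So $a$ commutes with $L^\infty(\Omega_I)\,\bar\otimes\,\mathcal B(\Gamma_I)$, whose commutant is $\mathcal D_I$. ∎

Such sets $F_m$ exist with endpoints in any prescribed dense set. Take alternate cells of a partition into $2m$ intervals whose endpoints are within $m^{-2}$ of the uniform grid.

**Corollary 3.** *If $\mu$ is infinite, then $E^\mu$ has type* III.

*Proof.* A unit would give a unit vector $\psi\in H_{(0,1]}$ of the form $V_\pi(\bigotimes\psi_J)$ for every $\pi$. Its vector state $\sigma$ satisfies $\sigma(ab)=\sigma(a)\sigma(b)$ for $a\in\mathcal A(F_m)$ and $b\in\mathcal A((0,1]\setminus F_m)$.

By Proposition 2, a projection $p\in\mathcal D_{(0,1]}$ can be approximated from both algebras. So $\sigma(p)=\sigma(p)^2$. Thus the probability measure $\|\psi(\omega)\|^2P_{(0,1]}(d\omega)$ takes only the values $0$ and $1$, and is a point mass. But $P_{(0,1]}$ has no atoms: $\omega$ is almost surely nonempty, and any given time almost surely carries no point. ∎

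## 4. Rigidity

If $\Delta$ is a dense subset of the interior of an interval, a *Δ-partition* is a partition whose cut points lie in $\Delta$. Its cells are called *Δ-intervals*. The next lemma goes back to Araki and Woods [AW]. We include a proof of the version we need.

**Lemma 4.** *Let $u$ be a unitary on $\Gamma_J$ that is an elementary tensor for every Δ-partition of $J$. Then $u=zW(g)\Gamma(R)$, where $|z|=1$, $g\in L^2(J;K_{\mathbb C})$, and $R$ is multiplication by a measurable function $J\to U(K_{\mathbb C})$. The triple $(z,g,R)$ is unique and depends measurably on $u$.*

*Proof.* The vector $\psi=u\operatorname{Exp}0$ is an elementary tensor for every Δ-partition. Choose $g_0$ with $\langle\operatorname{Exp}g_0,\psi\rangle\ne0$. Then $W(-g_0)\psi$ is again elementary, and can be scaled to have vacuum component $1$. Let $g_1$ be its one-particle component after this scaling.

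Factorization shows that its $k$-particle component is $(k!)^{-1/2}g_1(t_1)\otimes\dots\otimes g_1(t_k)$ wherever the $t_i$ lie in distinct cells. Along refining partitions with mesh tending to zero, these sets exhaust $J^k$ up to a null set. So the scaled vector is $\operatorname{Exp}g_1$, and $\psi=zW(g)\operatorname{Exp}0$ for some $z$ and $g$.

The unitary $v=z^{-1}W(-g)u$ fixes the vacuum. For every Δ-partition it is a tensor product of unitaries fixing their vacua. So it commutes with the projection "there is a particle in $C$" for each cell $C$. The sums of these projections increase to the number operator as the partitions are refined.

Hence $v$ preserves the one-particle space, and there it commutes with every $1_C$. Its restriction is therefore a multiplication operator $R$. Finally, $v=\Gamma(R)$ on products of one-particle vectors supported in distinct cells, and these products are total.

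The pair $(z,g)$ is read off from the zero- and one-particle components of $\psi$, and $R$ is then read off from $v$. This gives uniqueness and measurability. ∎

The following result does not assume that the unitary respects time translations. This matters in §5.

**Proposition 5.** *Let $I=(0,L]$ and let $\Delta\subset(0,L)$ be dense. Suppose a unitary $U:H_I^\mu\to H_I^\nu$ satisfies $U\mathcal A^\mu((0,s])U^*=\mathcal A^\nu((0,s])$ for all $s\in\Delta$. Then $\mu\simeq\nu$.*

*Proof.* We may assume that $\Delta$ is countable.

*Step 1: disintegration.* The map $\operatorname{Ad}U$ carries $\mathcal A^\mu(F)$ onto $\mathcal A^\nu(F)$ for every finite union $F$ of Δ-intervals. By Proposition 2 it carries $\mathcal D_I^\mu$ onto $\mathcal D_I^\nu$.

For a Δ-interval $J$, the restriction of $\operatorname{Ad}U$ to $\mathcal A^\mu(J)\cong\mathcal B(H_J^\mu)$ is implemented by a unitary $U_J:H_J^\mu\to H_J^\nu$. Take $U_I=U$. For each Δ-partition $\pi$ there is then a scalar $z_\pi$ with
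$$UV_\pi=z_\pi V_\pi\bigotimes_{J\in\pi}U_J .$$

The field $W(-c_\pi)$ commutes with $\mathcal D_I$, so $\mathcal D_I\cap\mathcal A(J)$ corresponds to $\mathcal D_J$. Hence $U_J\mathcal D_J^\mu U_J^*=\mathcal D_J^\nu$. By the standard description of unitaries preserving diagonal algebras,
$$(U_J\xi)(T_J\omega)=\rho_J(\omega)\,u_J(\omega)\xi(\omega).$$
Here $T_J$ is an isomorphism of the measure classes of $P_J^\mu$ and $P_J^\nu$, the function $\rho_J$ is positive, and $u_J$ is a measurable field of unitaries on $\Gamma_J$. These data are unique almost everywhere.

Write $T=T_I$. Then almost surely $(T\omega)|_J=T_J(\omega|_J)$, and
$$u_I(\omega)\,W(-c_\pi(\omega))=z_\pi\,W(-c_\pi(T\omega))\bigotimes_{J\in\pi}u_J(\omega|_J).\tag{5}$$
The same holds with $I$ replaced by any Δ-interval. Weyl operators are elementary tensors, and there are only countably many Δ-partitions. So Lemma 4 applies almost surely, giving
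$$u_J(\omega)=z_J(\omega)W(g_J(\omega))\Gamma(R_J(\omega)).$$
Choose versions of $g_J$ and $R_J$ that are jointly measurable in $(\omega,t)$.

*Step 2: the local data are deterministic.* By (1), (5) and uniqueness in Lemma 4, we have $R_I(\omega)=\bigoplus_JR_J(\omega|_J)$ and
$$g_I(\omega)-R_I(\omega)c_\pi(\omega)=\sum_{J\in\pi}g_J(\omega|_J)-c_\pi(T\omega).\tag{6}$$
Define
$$k_J(\omega)=g_J(\omega)-R_J(\omega)d_J(\omega)+d_J(T_J\omega)\in L^1(J;K_{\mathbb C}).$$
By the definition of $c_\pi$, equation (6) says that $k_I(\omega)=\sum_Jk_J(\omega|_J)$.

Fubini's theorem now gives the following for almost every $t$. For every Δ-interval $J\ni t$, the random variable $(R_I(\omega)(t),k_I(\omega)(t))$ is almost surely a function of $\omega|_J$. It is therefore independent of $\omega|_{I\setminus J}$.

As $J$ shrinks to $t$, the restrictions $\omega|_{I\setminus J}$ generate the whole σ-field modulo null sets, because almost surely there is no point at time $t$. So the variable is independent of itself, and is constant.

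We obtain a deterministic unitary-valued function $R$ and a deterministic $k\in L^1(I;K_{\mathbb C})$ such that, almost surely,
$$d_I(T\omega)=R\,d_I(\omega)+k-g_I(\omega),\qquad g_I(\omega)\in L^2.\tag{7}$$

*Step 3: reading off the marks.* Put
$$\Lambda_tf=\lim_{\varepsilon\downarrow0}\varepsilon^{-1/4}\int_t^{t+\varepsilon}f(s)\,ds$$
when the limit exists. Choose a Borel null set $N\subset I$ containing $L$, such that every $t\notin N$ is a Lebesgue point of $k$ and of all the functions $R(\cdot)e_j$. Since $R$ is unitary-valued, such a $t$ is a Lebesgue point of $R(\cdot)x$ for every $x$.

Let $t\notin N$. Then $\Lambda_tk=0$. By Cauchy–Schwarz, $\Lambda_tg=0$ for all $g\in L^2$. We claim that
$$\Lambda_t\big(R\,d_I(\omega)\big)=R(t)\,\omega(t).\tag{8}$$

The points with $\tau\ne t$ contribute a vector of norm at most $\sum_{\tau\neq t}\varphi((t-\tau)/\varepsilon)|x|$. This tends to zero by dominated convergence. For a point $(t,x)$, put $r(v)=|R(t+v)x-R(t)x|$. Its contribution differs from $R(t)x$ by at most
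$$\varepsilon^{-1/4}\int_0^\varepsilon h(v)r(v)\,dv\le2|x|\delta^{1/4}+\delta^{-3/4}\,\frac1\varepsilon\int_0^\varepsilon r(v)\,dv\qquad(0<\delta<1),$$
where we split the integral at $\delta\varepsilon$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves (8). The same argument with $R=1$ gives $\Lambda_td_I(T\omega)=(T\omega)(t)$.

Applying $\Lambda_t$ to (7) gives $(T\omega)(t)=R(t)\omega(t)$ for all $t\notin N$. Almost surely neither $\omega$ nor $T\omega$ has a point with time in $N$; for $T\omega$ this holds because its law is equivalent to $P_I^\nu$. Hence, almost surely,
$$T\omega=\{(\tau,R(\tau)x):(\tau,x)\in\omega\}.$$

*Step 4: comparing intensities.* It follows that $T\omega$ is a Poisson process on $I\times K_{\mathbb C}$ with intensity $dt\,(R(t)_*\mu)(dx)$. Its law is equivalent to $P_I^\nu$. By (P), its intensity equals $q(t,x)\,dt\,\nu(dx)$, where $q>0$ and $\iint(1-\sqrt q)^2\,dt\,d\nu<\infty$. So $R(t)_*\mu\approx\nu$ for almost every $t$. Fix one such $t$.

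Let $K_\mu,K_\nu\subset K$ be the closed real spans of the supports of $\mu$ and $\nu$. The operator $R(t)$ maps $K_\mu$ isometrically onto $K_\nu$. Being unitary on $K_{\mathbb C}$, it also matches the orthogonal complements of their complexifications. Therefore $\dim(K\ominus K_\mu)=\dim(K\ominus K_\nu)$. So $R(t)|_{K_\mu}$ extends to an orthogonal transformation $O$ of $K$, and $O_*\mu\approx\nu$. ∎

**Proof of Theorem B for $E^\mu$.** An isomorphism $E^\mu\to E^\nu$ gives, at time $1$, a unitary satisfying the hypothesis of Proposition 5. So $\mu\simeq\nu$.

Conversely, suppose $O_*\mu\approx\nu$, and let $O$ act on configurations through their marks. By (P), the formula
$$(U_I\xi)(\omega)=\Big(\frac{dP_I^{O_*\mu}}{dP_I^\nu}(\omega)\Big)^{1/2}\,\Gamma(O)\,\xi(O^{-1}\omega)\tag{9}$$
defines a unitary $H_I^\mu\to H_I^\nu$. The densities are multiplicative over partitions and covariant under translations. They have versions jointly measurable in the endpoints and in $\omega$. Since also $c_\pi(O\omega)=Oc_\pi(\omega)$, the maps (9) form an isomorphism of product systems.

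The assertion about the type is Corollary 3. ∎

## 5. The types IIₙ

We run a product system along Brownian local time. This uses Tsirelson's random sets [T2] and follows the idea of Liebscher's reduction from type III to type II₀ [L]. We prove what we need, including the cancellation of a Fock factor.

Let $Q_t$ be the law of the set $Z$ of zeros in $[0,t]$ of a Brownian motion started at $1$. We use three classical facts.

**(Z1)** Almost surely $Z$ is a compact Lebesgue-null subset of $(0,t)$ without isolated points, and it misses any fixed time. Also $0<Q_t\{\varnothing\}<1$.

**(Z2)** Under concatenation $(Z',Z'')\mapsto Z'\cup(s+Z'')$, we have $Q_s\otimes Q_t\sim Q_{s+t}$. This follows from the Markov property: from any nonzero starting point the first zero has a strictly positive density, and the process then restarts from $0$.

**(Z3)** Local time is a translation-invariant Borel function $\ell(Z)$ of the zero set. Up to a constant it is the limit of $m^{-1/2}$ times the number of bounded gaps longer than $1/m$ (Lévy; see [IM, §2.2]). Almost surely it is additive under concatenation, $r\mapsto\ell(Z\cap[0,r])$ is continuous, and $\ell(Z)>0$ exactly when $Z\ne\varnothing$.

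For a product system $E$, with $E_0=\mathbb C$, define
$$(SE)_t=\int^\oplus E_{\ell(Z)}\,Q_t(dZ),$$
with multiplication
$$(\xi\eta)(Z)=\Big(\frac{d(Q_s\otimes Q_t)}{dQ_{s+t}}(Z)\Big)^{1/2}\xi(Z')\,\eta(Z''),\qquad Z=Z'\cup(s+Z'').$$
This is unitary by (Z2) and (Z3), and associative by the chain rule. Set
$$E^{\mu,n}=SE^\mu\otimes\Phi^n .$$

**Lemma 6.** *The units of $E^{\mu,n}$ generate the subsystem of vectors supported on $\{Z=\varnothing\}$. In particular $E^{\mu,n}$ has type* IIₙ.

*Proof.* That subsystem is proper and isomorphic to $\Phi^n$. It suffices to show that it contains every unit.

Let $v$ be a unit with $\|v_t\|=1$, and put $q_t(dZ)=\|v_t(Z)\|^2Q_t(dZ)$. Then $q_{s+t}=q_s\otimes q_t$. The function $p(t)=q_t\{\varnothing\}$ is multiplicative, and
$$p(t)=q_1\{Z\cap[0,t]=\varnothing\}\to1\qquad(t\downarrow0).$$
So $p(t)=e^{-\kappa t}$ for some $\kappa<\infty$.

Divide $(0,t]$ into $m$ equal cells. Under $q_t$, the expected number of cells meeting $Z$ is $m(1-e^{-\kappa t/m})\le\kappa t$. By Fatou's lemma $Z$ is $q_t$-almost surely finite. By (Z1) it is then empty. ∎

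**Proof of Theorem B for $E^{\mu,n}$.** If $\mu\simeq\nu$, apply the isomorphism (9) in each fibre $E^\mu_{\ell(Z)}$, with the identity on $E_0$ and on $\Phi^n$.

Conversely, let $(U_t)$ be an isomorphism $E^{\mu,n}\to E^{\nu,n}$. By Lemma 6, $U_t$ intertwines the projections $1_{\{Z=\varnothing\}}$. By multiplicativity it intertwines $1_{\{Z\cap J=\varnothing\}}$ for every subinterval $J$. These projections generate $L^\infty(Q_t)$. So $U_t$ is a direct integral of unitaries
$$U_t(Z):E^\mu_{\ell(Z)}\otimes\Phi^n_t\to E^\nu_{\ell(Z)}\otimes\Phi^n_t .$$
For each rational $r\in(0,1)$ and almost every $Z=Z'\cup(r+Z'')$, multiplicativity gives $U_1(Z)=U_r(Z')\otimes U_{1-r}(Z'')$ under the product identifications. The Radon–Nikodym factors on the two sides cancel.

Fix a nonempty $Z$ for which all these identities, (Z1) and (Z3) hold. Put $L=\ell(Z)>0$ and $\ell_r=\ell(Z\cap[0,r])$. Let $\mathcal F(J)\subset\mathcal B(\Phi_1^n)$ be the algebra of the Fock factor over $J$. Then $\Theta=\operatorname{Ad}U_1(Z)$ maps
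$$M_r^\mu=\mathcal A^\mu((0,\ell_r])\,\bar\otimes\,\mathcal F((0,r])$$
onto $M_r^\nu$ for every rational $r\in(0,1)$.

If $r<s$ are rational and $Z\cap[r,s]=\varnothing$, then $\ell_r=\ell_s$. In that case
$$(M_r^\mu)'\cap M_s^\mu=1\otimes\mathcal F((r,s]),$$
and likewise for $\nu$. Such intervals cover almost all of $(0,1)$, so these algebras generate $1\otimes\mathcal B(\Phi_1^n)$. Thus $\Theta$ preserves that algebra. Taking commutants, $\Theta$ maps $\mathcal B(E_L^\mu)\otimes1$ onto $\mathcal B(E_L^\nu)\otimes1$.

Intersecting with $M_r$, we obtain a unitary $E_L^\mu\to E_L^\nu$ that carries $\mathcal A^\mu((0,\ell_r])$ onto $\mathcal A^\nu((0,\ell_r])$ for all rational $r$. By continuity of local time, the numbers $\ell_r$ are dense in $[0,L]$. Proposition 5 gives $\mu\simeq\nu$. ∎

## 6. Proof of Theorem A

### The parameter space

A normal unital endomorphism of $\mathcal B(\ell^2)$ is determined by the images $(f_{ij})$ of the matrix units. Systems of matrix units with $\sum f_{ii}=1$ form a Polish space in the coordinatewise strong\* topology. The E₀-semigroups are the continuous paths in this space that start at the identity and satisfy the semigroup law at rational times. This is a Borel subset of a Polish path space, so $\mathfrak E$ is standard.

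Conjugacy asks for the existence of a unitary. Cocycle conjugacy asks for a unitary and a continuous path of unitaries. The required identities need only be checked at rational times and on matrix units. Both relations are therefore analytic.

### Coding

For $y=(G,\lambda)$ define
$$\mu_y=\sum_{k\ge1}\delta_{2^{-k}e_0}+\sum_{i\ge1}2^{-i}\delta_{e_i}+\sum_{\{i,j\}\in G}2^{-i-j}\delta_{e_i+e_j}+\int_{[2,3]}\delta_{re_0}\,\lambda(dr).$$
This is an infinite measure in $\mathcal M$. Its four parts are carried by vectors whose norms are, respectively, less than $1$, equal to $1$, equal to $\sqrt2$, and in $[2,3]$.

Suppose $O_*\mu_y\sim\mu_{y'}$. Then $O$ fixes $e_0/2$, the only atom of norm $1/2$. It permutes the vectors $e_i$ with $i\ge1$. The atoms of norm $\sqrt2$ show that this permutation is an isomorphism $G\to G'$. The last part gives $\lambda\sim\lambda'$.

Conversely, suppose $G\cong G'$ and $\lambda\sim\lambda'$. Let $O$ fix $e_0$ and permute the other basis vectors by a graph isomorphism. Then $O_*\mu_y$ and $\mu_{y'}$ agree on $\{|x|<1\}$, and are equivalent finite measures on $\{|x|\ge1\}$. Thus
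$$\mu_y\simeq\mu_{y'}\iff G\cong G'\text{ and }\lambda\sim\lambda'.\tag{10}$$

Let $E^y$ be $E^{\mu_y}$ for type III, and $E^{\mu_y,n}$ for type IIₙ. Choose a unit vector $\zeta^y\in E_1^y$ as follows:

- for type III, normalize $1_{\{\text{all marks have norm}<1\}}\otimes\operatorname{Exp}0$;
- for type IIₙ, normalize $1_{\{Z=\varnothing\}}\otimes\operatorname{Exp}0$.

When the conditions in (10) hold, the isomorphism constructed from the above $O$ sends $\zeta^y$ to $\zeta^{y'}$. In type III this is because the density in (9) is constant on the event defining $\zeta^{y'}$. In type IIₙ the isomorphism is the identity over $Z=\varnothing$.

### Borel dependence

In $E_t^{\mu_y}$ consider the sections
$$1_C(\omega)\operatorname{Exp}(f1_{(0,t]}).$$
Here $C$ runs over a countable algebra generating the σ-field of configurations on $(0,\infty)$, and $f$ runs over a countable dense subset of $L^2((0,\infty);K_{\mathbb C})$. These sections are total in every fibre.

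Their inner products, and the inner products of a section with a product of two sections, are integrals of explicit jointly Borel functions against Poisson laws. Those laws form a Borel kernel in $(y,t)$. So all these inner products are Borel in $y$ and the time parameters.

The Gram–Schmidt process now identifies every fibre with $\ell^2$, in such a way that the multiplication unitaries are jointly Borel in $(y,s,t)$. Applied to a fixed $\mu\in\mathcal M$, the same argument gives the measurability required in §2.

For $E^{\mu_y,n}$ use the sections $1_C(Z)\,\xi_j(y,\ell(Z))\otimes\operatorname{Exp}(f1_{(0,t]})$. Here $\xi_j$ are the basis sections just constructed, with $\xi_j(y,0)=1$, and $C$ and $f$ range over corresponding countable families. The densities in (Z2) have jointly Borel versions, so the same argument applies, again also for any fixed $\mu$.

In both cases, start Gram–Schmidt with the section defining $\zeta^y$. Then $\zeta^y$ is the first basis vector of $\ell^2$ for every $y$.

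### Passing to E₀-semigroups

We use Skeide's construction [S]. Given a product system $E$ and a unit vector $\zeta\in E_1$, let $\mathcal K=\bigotimes_{k\ge1}(E_1,\zeta)$ be the infinite tensor product along $\zeta$. Put
$$\mathcal H=\int^\oplus_{(0,1]}E_r\otimes\mathcal K\,dr .$$
For $t>0$ write $t+r=r'+k$, with $r'\in(0,1]$ and $k\ge0$ an integer. The identifications
$$E_t\otimes E_r\otimes\mathcal K\to E_{t+r}\otimes\mathcal K\to E_{r'}\otimes E_1^{\otimes k}\otimes\mathcal K\to E_{r'}\otimes\mathcal K$$
define a unitary $w_t:E_t\otimes\mathcal H\to\mathcal H$. Skeide proves that $\alpha_t(a)=w_t(1\otimes a)w_t^*$ is an E₀-semigroup whose product system is $E$.

Apply this to $(E^y,\zeta^y)$ and call the result $\alpha^y$. In our trivialization $\mathcal H$ does not depend on $y$, and we identify it with $\ell^2$. The displayed formula is Borel in $y$, so $y\mapsto\alpha^y$ is Borel. Its values have the required type by Theorem B.

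We can now prove the equivalences in Theorem A.

- (1)⇒(2) is trivial.
- (2)⇒(3): cocycle conjugate semigroups have isomorphic product systems, so Theorem B and (10) apply.
- (3)⇒(1): there is an isomorphism $(U_t):E^y\to E^{y'}$ with $U_1\zeta^y=\zeta^{y'}$. The unitary $\mathcal U=\int^\oplus U_r\otimes U_1^{\otimes\infty}\,dr$ satisfies $\mathcal Uw_t^y=w_t^{y'}(U_t\otimes\mathcal U)$. It therefore conjugates $\alpha^y$ to $\alpha^{y'}$. ∎

**Proof of the Corollary.** Isomorphism of countable graphs is a complete analytic set, and isomorphism of countable structures in any countable language is Borel reducible to it [FS]. Fixing $\lambda$ in Theorem A therefore gives analytic completeness and assertions 1 and 2.

Mutual absolute continuity of probability measures on a nondegenerate compact interval is not classifiable by countable structures [KS]. Fixing $G$ in Theorem A gives assertion 3. ∎
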